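\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pu}{\overline{P}}
\newcommand{\Pl}{\underline{P}}

\begin{document}

\title[Decay characterization by a change of variable]
{Decay characterization for dissipative equations by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Niche and Schonbek that describes the
$L^2$ decay of linear dissipative systems through the decay character of the
initial datum. The proof is one substitution: the energy that the datum carries
below a given frequency is taken as the variable of integration. The datum then
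disappears from the integrand, and the upper and lower bounds are both read off
from one elementary integral. The same substitution gives the decay in Sobolev
spaces. We also give a short proof of the $L^2$ bounds for the dissipative
quasi-geostrophic equation.
\end{abstract}

\maketitle

\section{Introduction}

For the heat equation, the Navier-Stokes equations and many related models, the
loss of energy is governed by an estimate such as
\begin{equation}\label{eq:energy}
\frac{d}{dt}\|v(t)\|_{L^2}^2\le
-C\int_{\R^n}|\xi|^{2\alpha}|\widehat v(\xi,t)|^2\,d\xi .
\end{equation}
The damping is weak near $\xi=0$. One therefore expects the rate of decay to be
set by the energy of the datum $v_0$ in small balls
$B(\rho)=\{|\xi|\le\rho\}$, that is, by the function
\begin{equation}\label{eq:F}
F(\rho)=\int_{B(\rho)}|\widehat{v}_0(\xi)|^2\,d\xi .
\end{equation}

Let us review how this has been made precise. M.E.~Schonbek \cite{S} obtained
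algebraic decay for the Navier-Stokes equations from \eqref{eq:energy} by her
Fourier Splitting method, and Wiegner \cite{W} related the rate to that of the
heat flow with the same datum. Bjorland and Schonbek \cite{BS} introduced the
\emph{decay character}, the exponent $r^*$ for which $F(\rho)$ behaves like
$\rho^{2r^*+n}$ at the origin, and showed that it determines the decay of the
heat flow. Niche and Schonbek \cite[Theorem 2.10]{NS} proved that for a class of
diagonalizable linear systems of order $2\alpha$
\begin{equation}\label{eq:main}
C_1(1+t)^{-\frac1\alpha\left(\frac n2+r^*\right)}\le\|v(t)\|_{L^2}^2\le
C_2(1+t)^{-\frac1\alpha\left(\frac n2+r^*\right)},
\end{equation}
together with statements for the limiting values $r^*=-\frac n2$ and
$r^*=\infty$. Brandolese \cite{B} later relaxed the definition of $r^*$ so that
its existence is also necessary for \eqref{eq:main}.

In \cite{BS}, \cite{NS} and \cite[Section 2]{B} the two halves of
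\eqref{eq:main} are proved by different arguments. The upper bound requires the
energy inequality, a shrinking ball in frequency space, a differential inequality
and an integrating factor. This is also the route taken in the recent extension
to the Heisenberg group by Phan and Cung \cite{PC}. A second proof, through the
Littlewood-Paley decomposition and Besov spaces, is given in
\cite[Sections 3 and 4]{B}.

The purpose of this article is to prove the theorem of Niche and Schonbek with
none of these tools. We change variables to $y=F(|\xi|)$. This turns the measure
$|\widehat v_0|^2\,d\xi$ into $dy$, whatever the datum is. It also turns the
hypothesis on $r^*$ into the pointwise statement that $|\xi|^{2\alpha}$ is
comparable to $y^{1/\gamma}$ near the origin, where
$\gamma=\frac1\alpha(\frac n2+r^*)$. Hence $\|v(t)\|_{L^2}^2$ lies between two
integrals of the form
\[
\int_0^A e^{-kt\,y^{1/\gamma}}\,dy ,
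\]
and each of them has size $(1+t)^{-\gamma}$.

The substitution itself is classical: it is the probability integral transform.
It is also known that estimates like \eqref{eq:main} belong to the Abelian theory
of the Laplace transform, where one usually rescales or integrates by parts
against $F$; see Feller \cite[Section XIII.5]{F} and the appendix of Gromov and
Shubin \cite{GS}. In the same spirit, Aloisio, Carvalho and de Oliveira
\cite[Proposition 2.1]{ACO} identify the decay exponents of a normal semigroup
with the scaling exponents of a spectral measure. We use none of these results,
and we have not seen the substitution applied to the decay character before.

The article is arranged as follows. Section \ref{sec:character} contains the
definitions and the change of variable, and Section \ref{sec:linear} describes the
linear systems. The main result, Theorem \ref{thm:L2}, is proved in Section
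\ref{sec:L2}. In Section \ref{sec:Hs} we use the substitution again, in place of
the dyadic argument of \cite[Theorem 2.11]{NS}, to relate the decay characters of
$v_0$ and $(-\Delta)^{s/2}v_0$, and we deduce the decay in $\dot H^s$. Two of the
$\dot H^s$ statements in \cite{NS} need correction at $r^*=-\frac n2$; see Remark
\ref{rem:endpoint}. Results of \cite{NS} are numbered as in the arXiv preprint.

Section \ref{sec:qg} is not needed for the main result. There we show that the
bounds of \cite{NS} on the $L^2$ norm of solutions to the dissipative
quasi-geostrophic equation also have a short proof, which gives matching rates for
all $-1<r^*\le1$. We do not treat the other nonlinear estimates of \cite{NS},
such as those for the compressible approximation to the Navier-Stokes equations.

\section{Decay character and decay of linear systems}

We use the unitary Fourier transform and put $\Lambda=(-\Delta)^{1/2}$. We write
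$f\asymp g$ if $f/g$ lies between two positive constants, and $f\sim g$ if
$f/g\to1$.

\subsection{Decay character}\label{sec:character}

For $v_0\in L^2(\R^n)$, scalar or vector valued, and $s\ge0$, let
\[
F_s(\rho)=\int_{B(\rho)}|\xi|^{2s}|\widehat v_0(\xi)|^2\,d\xi ,
\]
so that $F_0$ is the function $F$ in \eqref{eq:F}.

\begin{Definition}[\cite{BS}, \cite{NS}]\label{def:character}
For $r>s-\frac n2$, the \emph{decay indicator} is
\[
P^s_r=\lim_{\rho\to0}\rho^{-2r-n}F_s(\rho),
\]
when the limit exists in $[0,\infty]$. The \emph{decay character} $r_s^*$ equals
$r$ if $0<P_r^s<\infty$. It equals $s-\frac n2$ if $P^s_r=\infty$ for every
$r>s-\frac n2$, and it equals $\infty$ if $P^s_r=0$ for every such $r$. In all
other cases it is undefined.
\end{Definition}

As in \cite{B}, we denote by $\Pl^s_r$ and $\Pu^s_r$ the corresponding lower and
upper limits. The index $s$ is omitted when $s=0$.

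The next identity is the substitution $y=F(|\xi|)$. We allow $\rho=\infty$, with
$B(\infty)=\R^n$ and $F(\infty)=\|v_0\|_{L^2}^2$.

\begin{Lemma}\label{lem:change}
For $0<\rho\le\infty$ and every Borel function $g:[0,\infty)\to[0,\infty]$,
\begin{equation}\label{eq:change}
\int_{B(\rho)}g\big(F(|\xi|)\big)\,|\widehat v_0(\xi)|^2\,d\xi
=\int_0^{F(\rho)}g(y)\,dy .
\end{equation}
\end{Lemma}

\begin{proof}
The function $F$ is continuous and nondecreasing, and $F(0)=0$. So for
$0\le y<F(\rho)$ the set $\{\xi:F(|\xi|)\le y\}$ is a ball
$B(\sigma)\subset B(\rho)$ with $F(\sigma)=y$. In other words, its measure with
respect to $|\widehat v_0|^2d\xi$ is $y$. Thus $\xi\mapsto F(|\xi|)$ carries this
measure on $B(\rho)$ to Lebesgue measure on $[0,F(\rho)]$.
\end{proof}

\subsection{Linear part}\label{sec:linear}

The systems studied in \cite{NS} are
\begin{equation}\label{eq:linear}
v_t=\mathcal Lv,\qquad v(0)=v_0,
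\end{equation}
where the symbol of $\mathcal L$ is, for almost every $\xi$,
\[
\mathcal M(\xi)=-|\xi|^{2\alpha}\,Q(\xi)^{-1}\operatorname{diag}(c_1,\dots,c_n)\,Q(\xi),
\]
with $Q(\xi)$ orthogonal, $c_i>0$ and $0<\alpha\le1$. Examples are
$-(-\Delta)^\alpha$ and $\Delta+\frac1\epsilon\nabla\operatorname{div}$. The
solution is given by $\widehat v(\xi,t)=e^{t\mathcal M(\xi)}\widehat v_0(\xi)$.
Since $Q(\xi)$ preserves lengths, with $a=2\min c_i$ and $b=2\max c_i$ we have
\begin{equation}\label{eq:pointwise}
e^{-bt|\xi|^{2\alpha}}|\widehat v_0(\xi)|^2\le|\widehat v(\xi,t)|^2\le
e^{-at|\xi|^{2\alpha}}|\widehat v_0(\xi)|^2 .
\end{equation}

\subsection{$L^2$ decay of solutions to \eqref{eq:linear}}\label{sec:L2}

\begin{Theorem}[{\cite[Theorem 2.10]{NS}}]\label{thm:L2}
Suppose that $v_0\in L^2(\R^n)$ has decay character $r^*$ and that $v$ solves
\eqref{eq:linear}. The following estimates hold for all $t\ge0$.
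\begin{enumerate}
\item If $-\frac n2<r^*<\infty$, then
$\|v(t)\|_{L^2}^2\asymp(1+t)^{-\frac1\alpha\left(\frac n2+r^*\right)}$.
\item If $r^*=-\frac n2$, then for each $\epsilon>0$ there is $C_\epsilon>0$ with
$\|v(t)\|_{L^2}^2\ge C_\epsilon(1+t)^{-\epsilon}$.
\item If $r^*=\infty$, then for each $m>0$ there is $C_m>0$ with
$\|v(t)\|_{L^2}^2\le C_m(1+t)^{-m}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix $r>-\frac n2$ and let $\gamma=\frac1\alpha(\frac n2+r)$, so that
$\rho^{2r+n}=\rho^{2\alpha\gamma}$. For any $A,k>0$,
\[
\int_0^Ae^{-kt\,y^{1/\gamma}}dy
=t^{-\gamma}\int_0^{At^\gamma}e^{-kz^{1/\gamma}}dz\asymp(1+t)^{-\gamma},
\]
because the first integral is $\asymp1$ for $t\le1$ and the second is $\asymp1$
for $t\ge1$.

If $\Pu_r<\infty$, then $F(\rho)\le C\rho^{2\alpha\gamma}$ for small $\rho$, and
so for all $\rho$, as $F$ is bounded. This says that
$a|\xi|^{2\alpha}\ge kF(|\xi|)^{1/\gamma}$ on $\R^n$, for some $k>0$. By
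\eqref{eq:pointwise} and \eqref{eq:change},
\begin{equation}\label{eq:upper}
\|v(t)\|_{L^2}^2\le\int_0^{F(\infty)}e^{-kt\,y^{1/\gamma}}dy\le C(1+t)^{-\gamma}.
\end{equation}

If $\Pl_r>0$, then $b|\xi|^{2\alpha}\le KF(|\xi|)^{1/\gamma}$ on some ball
$B(\rho_0)$, with $K,\rho_0>0$. In particular $F(\rho_0)>0$. By
\eqref{eq:pointwise} and \eqref{eq:change},
\begin{equation}\label{eq:lower}
\|v(t)\|_{L^2}^2\ge\int_0^{F(\rho_0)}e^{-Kt\,y^{1/\gamma}}dy\ge c(1+t)^{-\gamma}.
\end{equation}

In case (1) both bounds apply with $r=r^*$. In case (2) use \eqref{eq:lower} with
$\gamma=\epsilon$, and in case (3) use \eqref{eq:upper} with $\gamma=m$.
\end{proof}

\begin{Remark}\label{rem:converse}
The proof of (1) used only $0<\Pl_{r^*}\le\Pu_{r^*}<\infty$, which is
Brandolese's weaker definition of the decay character. His converse \cite{B} can
also be obtained directly. Let $E(t)=\|v(t)\|_{L^2}^2$. Applying
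\eqref{eq:pointwise} from time $0$ on $B(\rho)$, and from time $t/2$ outside
$B(\rho)$, gives
\[
e^{-bt\rho^{2\alpha}}F(\rho)\le E(t)\le F(\rho)+e^{-at\rho^{2\alpha}/2}E(t/2).
\]
Suppose that $E(t)\asymp(1+t)^{-\gamma}$. Then $E(t/2)\le CE(t)$, so the last term
is at most $\frac12E(t)$ when $t=\lambda\rho^{-2\alpha}$ and $\lambda$ is a large
constant. Hence $F(\rho)\asymp E(\lambda\rho^{-2\alpha})\asymp\rho^{2\alpha\gamma}$
for $\rho\le1$.
\end{Remark}

\subsection{$\dot H^s$ decay of solutions to \eqref{eq:linear}}\label{sec:Hs}

We first compare the decay characters of $v_0$ and $\Lambda^sv_0$.

\begin{Theorem}[{cf.\ \cite[Theorem 2.11]{NS}}]\label{thm:shift}
Let $s>0$ and $v_0\in H^s(\R^n)$.
\begin{enumerate}
\item If $-\frac n2<r^*<\infty$, then $r_s^*=r^*+s$.
\item The conditions $r^*=\infty$ and $r_s^*=\infty$ are equivalent.
\item If $r_s^*=s-\frac n2$, then $r^*=-\frac n2$. The converse holds whenever
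$r_s^*$ is defined.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Put $d=2r^*+n$ and $P=P_{r^*}$. As $\xi\to0$ we have
$|\xi|^{2s}\sim(F(|\xi|)/P)^{2s/d}$. So by \eqref{eq:change}, as $\rho\to0$,
\[
F_s(\rho)\sim\int_0^{F(\rho)}\Big(\frac yP\Big)^{2s/d}dy
\sim\frac{d}{d+2s}\,P\rho^{d+2s}.
\]
This means that $0<P^s_{r^*+s}<\infty$.

For the other two parts, we show that for each $r>-\frac n2$
\begin{equation}\label{eq:equiv}
\Pu_r<\infty\iff\Pu^s_{r+s}<\infty .
\end{equation}
The implication from left to right is clear from $F_s(\rho)\le\rho^{2s}F(\rho)$.
Conversely, put $d=2r+n$ and suppose that $F_s(\rho)\le C\rho^{d+2s}$. Then
$|\xi|^{-2s}\le CF_s(|\xi|)^{-\frac{2s}{d+2s}}$, and \eqref{eq:change} for the
function $\Lambda^sv_0$ gives
\[
F(\rho)\le C\int_0^{F_s(\rho)}y^{-\frac{2s}{d+2s}}\,dy
=C'F_s(\rho)^{\frac d{d+2s}}\le C''\rho^d .
\]

(2) If $\Pu_{r'}<\infty$, then $P_r=0$ for $r<r'$. So $r^*=\infty$ exactly when
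all the $\Pu_r$ are finite, and likewise for $r_s^*$. Now use \eqref{eq:equiv}.

(3) The first assertion follows from $F(\rho)\ge\rho^{-2s}F_s(\rho)$. If $r_s^*$ is
defined and exceeds $s-\frac n2$, then $\Pu^s_{r+s}<\infty$ for some
$r>-\frac n2$. By \eqref{eq:equiv}, this excludes $r^*=-\frac n2$.
\end{proof}

\begin{Theorem}[{cf.\ \cite[Theorem 2.12]{NS}}]\label{thm:Hs}
Suppose that $v_0\in H^s(\R^n)$, $s>0$, has decay character $r^*$ and that $v$
solves \eqref{eq:linear}.
\begin{enumerate}
\item If $-\frac n2<r^*<\infty$, then
$\|v(t)\|_{\dot H^s}^2\asymp(1+t)^{-\frac1\alpha\left(\frac n2+r^*+s\right)}$.
\item If $r^*=\infty$, then $\|v(t)\|_{\dot H^s}^2\le C_m(1+t)^{-m}$ for each
$m>0$.
\item If $r^*=-\frac n2$, then $\|v(t)\|_{\dot H^s}^2\le C(1+t)^{-s/\alpha}$. If
moreover $r_s^*$ is defined, then
$\|v(t)\|_{\dot H^s}^2\ge C_\epsilon(1+t)^{-s/\alpha-\epsilon}$ for each
$\epsilon>0$.
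\end{enumerate}
\end{Theorem}

\begin{proof}
The function $\Lambda^sv$ solves \eqref{eq:linear} with datum $\Lambda^sv_0$, for
which $F$ is replaced by $F_s$. Apply \eqref{eq:upper} and \eqref{eq:lower} to it.
Their hypotheses are supplied by Theorem \ref{thm:shift}, except for the upper
bound in (3), where we use $F_s(\rho)\le\rho^{2s}\|v_0\|_{L^2}^2$.
\end{proof}

\begin{Remark}\label{rem:endpoint}
In \cite[Theorem 2.12]{NS} the estimate in (1) is stated also for
$r^*=-\frac n2$. Its lower half fails there for every datum, since by dominated
convergence
\[
t^{s/\alpha}\|v(t)\|_{\dot H^s}^2\le
\int_{\R^n}(t|\xi|^{2\alpha})^{s/\alpha}e^{-at|\xi|^{2\alpha}}
|\widehat v_0|^2\,d\xi\longrightarrow0\qquad\text{as }t\to\infty .
\]
Also, the proviso in Theorem \ref{thm:shift}(3), which is not stated in
\cite{NS}, cannot be dropped. Let $\rho_k=4^{-2^k}$ for $k\ge1$, and let
$\widehat v_0$ have energy $2^{-k}$ in the shell $\rho_k\le|\xi|\le2\rho_k$ and
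vanish elsewhere. Then $F\ge2^{-k-2}$ on $[\rho_{k+1},\rho_k]$, so
$r^*=-\frac n2$. But $F_s(\rho_k)\le4^s\rho_k^{4s}$, so $\Pl_r^s=0$ for
$s-\frac n2<r<2s-\frac n2$.
\end{Remark}

\section{Application: the dissipative quasi-geostrophic equation}\label{sec:qg}

We turn to the equation
\begin{equation}\label{eq:qg}
\theta_t+u\cdot\nabla\theta+\kappa\Lambda^{2\alpha}\theta=0,\qquad
u=R^\perp\theta=(-R_2\theta,R_1\theta),
\end{equation}
in $\R^2$, where $0<\alpha\le1$ and $R_1,R_2$ are the Riesz transforms. After
rescaling $\theta$ and $t$ we may take $\kappa=1$. Weak solutions were constructed
by Resnick \cite{R}, and their decay was studied by Constantin and Wu \cite{CW}
and in \cite{NS}. The argument below is Schonbek's splitting \cite{S} averaged in
time, combined with Duhamel's formula as in \cite{W}.

By a weak solution we mean a real distributional solution
$\theta\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;\dot H^\alpha)$ that is weakly
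continuous in $L^2$. We write
\[
E(t)=\|\theta(t)\|_{L^2}^2,\qquad I(t)=\int_0^tE(\tau)\,d\tau,
\]
and let $F$ be the function \eqref{eq:F} for the datum $\theta_0$. We assume the
energy inequality
\begin{equation}\label{eq:sei}
E(t)+2\int_\sigma^t\|\Lambda^\alpha\theta(\tau)\|_{L^2}^2\,d\tau\le E(\sigma)
\end{equation}
for $\sigma=0$, for almost every $\sigma>0$, and for all $t\ge\sigma$. Limits of
approximate solutions are covered in Remark \ref{rem:weak}. Since
$u\cdot\nabla\theta=\operatorname{div}(u\theta)$ and $\|u\theta\|_{L^1}\le E$,
Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\big|\widehat\theta(\xi,t)-e^{-t|\xi|^{2\alpha}}\widehat\theta_0(\xi)\big|
\le|\xi|\,G(\xi,t),\qquad
G(\xi,t)=\int_0^t|\widehat{u\theta}(\xi,\tau)|\,d\tau\le I(t).
\end{equation}

\begin{Theorem}\label{thm:qg}
Suppose that $\theta_0\in L^2(\R^2)$ has decay character $r^*>-1$, and let
$\theta$ be a weak solution to \eqref{eq:qg} that satisfies \eqref{eq:sei}.
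\begin{enumerate}
\item If $r^*\le1$, then
$\|\theta(t)\|_{L^2}^2\asymp(1+t)^{-\frac1\alpha(1+r^*)}$.
\item If $r^*>1$, then $\|\theta(t)\|_{L^2}^2\le C(1+t)^{-\frac2\alpha}$.
\end{enumerate}
\end{Theorem}

This contains the bounds of \cite[Theorems 3.1, 3.3 and 3.4]{NS}, where the upper
and lower rates agree for $r^*\le1-\alpha$.

\begin{proof}
Let $\beta=\frac1\alpha\min\{1+r^*,2\}$, so that $F(\rho)\le C\rho^{2\alpha\beta}$
for all $\rho$.

\smallskip\noindent\emph{Upper bound.} For almost every $\tau\in(t/2,t)$ we have
$E(t)\le E(\tau)$. Split $E(\tau)$ at $|\xi|=\rho$, use \eqref{eq:duhamel} on
$B(\rho)$, and average in $\tau$. This gives
\begin{equation}\label{eq:split}
E(t)\le2F(\rho)+2\rho^2\int_{B(\rho)}G(\xi,t)^2\,d\xi
+\frac2{t\rho^{2\alpha}}\int_{t/2}^t\|\Lambda^\alpha\theta\|_{L^2}^2\,d\tau .
\end{equation}
Let $M(t)=\sup_{\tau\le t}(1+\tau)^\beta E(\tau)$. By \eqref{eq:sei} with some
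$\sigma\in(t/4,t/2)$, twice the last integral is at most
$4^\beta(1+t)^{-\beta}M(t)$. Choosing $\rho^{2\alpha}=2\cdot4^\beta/t$ and using
$G\le I$, we get for $t\ge1$
\[
(1+t)^\beta E(t)\le C+C(1+t)^{\beta-\frac2\alpha}I(t)^2+\tfrac12M(t).
\]
For $t\le1$ the same inequality is trivial. Since $I(t)^2=2\int_0^tEI\,d\tau$ and
$\beta\le\frac2\alpha$, the middle term is at most $C\int_0^tMw\,d\tau$, where
$w(\tau)=(1+\tau)^{-2/\alpha}I(\tau)$. Taking the supremum in time and absorbing
$\frac12M(t)$, we find $M(t)\le C+C\int_0^tMw\,d\tau$. By Gronwall's inequality,
\begin{equation}\label{eq:gronwall}
M(t)\le C\exp\Big(C\int_0^tw\,d\tau\Big).
\end{equation}
It remains to see that $w$ is integrable. For $\alpha<1$ this follows from
$I(\tau)\le E(0)\tau$.

For $\alpha=1$, Ladyzhenskaya's inequality gives
$\|u\theta\|_{L^2}\le C\|\theta\|_{L^2}\|\nabla\theta\|_{L^2}$. As
$\|\nabla\theta\|_{L^2}$ is square integrable in time,
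\[
\|G(\cdot,t)\|_{L^2}\le C\int_0^t\|\nabla\theta\|_{L^2}\,d\tau=o(t^{1/2}).
\]
So all three terms in \eqref{eq:split} tend to zero when $\rho=t^{-1/2}$. Thus
$E(t)\to0$ and $w(\tau)=o(1/\tau)$. Now \eqref{eq:gronwall} gives
$M(t)=O(t^{\beta/2})$. Hence $E(t)=O(t^{-\beta/2})$, and $w$ is integrable.

\smallskip\noindent\emph{Lower bound.} Let $r^*\le1$, $0\le t\le T$ and
$\rho=T^{-\frac1{2\alpha}}$. Taking the $L^2(B(\rho))$ norm in
\eqref{eq:duhamel}, we obtain for large $T$
\[
\|\theta(t)\|_{L^2}\ge e^{-1}F(\rho)^{1/2}-C\rho^2\sup_{B(\rho)}G(\cdot,T)
\ge cT^{-\frac\beta2}-CT^{-\frac1\alpha}\sup_{B(\rho)}G(\cdot,T).
\]
We claim that the last term is $o(T^{-\beta/2})$. By the upper bound, $I(T)$ is
$O(T^{1-\beta})$ if $\beta<1$ and $O(\log T)$ otherwise. If $r^*<1$, then
$0<\beta<\frac2\alpha$, so in either case $I(T)=o(T^{\frac1\alpha-\frac\beta2})$
and the claim follows.

If $r^*=1$, then $\beta=\frac2\alpha>1$ and $I(\infty)<\infty$. By dominated
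convergence, $G(\cdot,\infty)$ is continuous. It vanishes at $\xi=0$, because
$\int\theta R_j\theta\,dx=0$ by the skew-symmetry of $R_j$. So the supremum tends
to zero, and the claim holds again. To finish, take $T=T_0+t$ with $T_0$ a large
constant.
\end{proof}

\begin{Remark}\label{rem:weak}
For $\alpha=1$ every weak solution satisfies \eqref{eq:sei}, since
$\theta_t\in L^2(0,\infty;H^{-1})$. For $\alpha<1$ the constant in the upper bound
depends only on $\alpha$, $\beta$, $E(0)$ and
$\sup_\rho\rho^{-2\alpha\beta}F(\rho)$. Its proof uses only \eqref{eq:sei} and
\eqref{eq:duhamel}, and both hold for the approximations of \eqref{eq:qg} by
truncation in frequency. The upper bound therefore passes to their weak limits.
The lower bound uses only the upper bound and \eqref{eq:duhamel}. So Theorem
\ref{thm:qg} also holds for weak solutions obtained in this way, whether or not
they satisfy \eqref{eq:sei}.
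\end{Remark}

\end{document}
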